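\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Gorenstein homological invariants of rings below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\sfli}{sfli}
\newcommand{\PGFgl}{\operatorname{PGF-gl.dim}}
\newcommand{\Ggl}{\operatorname{Ggl.dim}}
\newcommand{\Lim}{\varprojlim\nolimits}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\begin{document}

\begin{abstract}
Let $R$ be a ring whose finitely generated left ideals are
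$\aleph_m$-presented, for some integer $m \geq 0$. We prove that
$\sfli R^{op} \leq \silp R$, and that the PGF global dimension of $R$
is finite on both sides if and only if $\silp R$ and $\silp R^{op}$
are finite. Hence $\silp R = \spli R$ for all commutative rings of
this type, and in particular for all commutative rings of cardinality
less than $\aleph_\omega$. This extends results of Jensen, of Dalezios
and Emmanouil, and of Dai and Zhang. We also prove that every
Gorenstein projective module over a ring of cardinality less than
$\aleph_\omega$ is a PGF-module, and hence Gorenstein flat. By an
example of C.~Zhang, the bound in the latter result is optimal.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
In their work on complete cohomology, Gedrich and Gruenberg \cite{GG}
attached two invariants to a ring $R$: the supremum $\silp R$ of the
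injective dimensions of projective modules, and the supremum $\spli R$
of the projective dimensions of injective modules. The two agree when
both are finite. Chen and Ding \cite{CD} have constructed a ring with
$\silp R = 1$ and $\spli R = \infty$, so a general comparison has to
involve both left and right modules. For commutative Noetherian rings,
the equality $\silp R = \spli R$ is due to Jensen \cite[5.9]{J2}.

Dalezios and Emmanouil \cite{DE} approached the problem through the
projectively coresolved Gorenstein flat modules (PGF-modules) of
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. Their
characterization of the rings of finite PGF global dimension
\cite[Theorem 5.1]{DE} shows that $\silp$ is finite on both sides
whenever $\spli$ is. Using \cite{E1}, they obtain the converse for
rings whose left and right ideals are countably generated. The converse
has since been proved for coherent, generalized coherent and weakly
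coherent rings, by Wang, Li, Hu and Zhu \cite{WLHZ}, by Wang and Yang,
and by Chatzistavridis and Emmanouil; see \cite[\S 1]{ZD} for an
account. Most recently, Dai and Zhang \cite[Theorem 3.3]{DZ} proved it
for rings which are $\aleph_1$-coherent on both sides.

We say that $R$ is left $\aleph_m$-coherent if its finitely generated
left ideals are $\aleph_m$-presented. Our main result allows any finite
$m$, and needs the hypothesis on one side only.

\begin{TheoremA}
Let $R$ be left or right $\aleph_m$-coherent for some integer
$m \geq 0$. Then $\silp$ is finite on both sides if and only if $\spli$
is finite on both sides, if and only if the PGF global dimension is
finite on both sides. If moreover $R \simeq R^{op}$, then
\[ \silp R = \spli R = \PGFgl R . \]
\end{TheoremA}

The same method applies to the question whether Gorenstein projective
modules are Gorenstein flat. Holm \cite[Proposition 3.4]{H} proved that
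they are over right coherent rings of finite left finitistic dimension,
and Hua, Li and Zhang \cite{HLZ} over algebras which are finite over a
commutative Noetherian ring. On the other hand, C.~Zhang \cite{Z} has
found a counterexample, which may be chosen to have cardinality
$\aleph_\omega$. We show that there is no smaller one.

\begin{TheoremB}
If $|R| < \aleph_\omega$, then every Gorenstein projective $R$-module
is a PGF-module. Consequently, $\aleph_\omega$ is the least cardinality
of a ring which has a Gorenstein projective module that is not
Gorenstein flat.
\end{TheoremB}

Both proofs deduce the exactness of a complex $I \otimes_R P_*$, with
$I$ injective, from that of the complexes $\Hom_R(P_*,F)$, with $F$
free. Earlier arguments of this kind use Mittag-Leffler conditions;
see \cite{E1,ET,DZ}. We use instead a sequence of exact functors
$\Phi_0,\Phi_1,\ldots$ on abelian groups, beginning with
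$\Phi_0(N) = N^{\omega}/N^{(\omega)}$. The module $\Phi_m(N)$ has a
finite resolution by direct summands of products of direct sums of
copies of $N$, so it inherits the vanishing of $\Ext$-groups. At the
same time, it is saturated enough to solve systems of $\aleph_m$ linear
equations. For $m=0$, this saturation is a classical property of
reduced powers; cf.\ \cite{JL}. In general, $\Phi_m$ is a derived
inverse limit. Its construction relies on Goblot's vanishing theorem
\cite{G}, and is related to Mitchell's proof that Goblot's bound is
attained \cite{M} and to the cohomology computations for locally finite
groups in \cite{DKLT}.

We do not decide whether $\silp R = \spli R$ for \emph{every}
commutative ring. The result on complexes which underlies Theorem A is
false at $\aleph_\omega$, so an additional idea is needed there; see
Remarks \ref{rem:final}.

\medskip
\noindent
\emph{Notations and terminology.}
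Rings are associative with $1$, modules are left modules unless stated
otherwise, and right modules are regarded as $R^{op}$-modules. We write
$N^{(X)}$ for the direct sum of copies of $N$ indexed by a set $X$, and
$N^+ = \Hom_{\mathbb Z}(N,\QZ)$. An ordinal is the set of its
predecessors, and $\omega_m$ is the least ordinal of cardinality
$\aleph_m$. A module is $\aleph_m$-generated if it has at most
$\aleph_m$ generators, and $\aleph_m$-presented if it has a presentation
with at most $\aleph_m$ generators and relations. In inductions, ``at
most $\aleph_{-1}$'' means ``finitely many''.

\section{Preliminary notions}

\noindent
This section fixes the definitions and states the known results on
which the proofs depend.

\medskip
\noindent
{\sc I.\ Gorenstein modules and global dimensions.}
Let $P_*$ be an acyclic complex of projective modules. If
$\Hom_R(P_*,Q)$ is acyclic for all projective $Q$, then $P_*$ is called
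totally acyclic and its syzygies are Gorenstein projective. If
$I \otimes_R P_*$ is acyclic for all injective right modules $I$, then
its syzygies are PGF-modules. Allowing flat terms in the latter
definition gives the Gorenstein flat modules. The three classes satisfy
\[ {\tt PGF}(R) \subseteq {\tt GProj}(R) \cap {\tt GFlat}(R) \]
by \cite[Theorem 4.4]{SS}. They define the dimensions
$\operatorname{PGF-dim}$, $\operatorname{Gpd}$ and
$\operatorname{Gfd}$. The suprema of the first two over all modules are
denoted by $\PGFgl R$ and $\Ggl R$. Finally, $\sfli R$ is the supremum
of the flat dimensions of injective modules. We need three facts.

\begin{itemize}
\item[(G1)] If $\silp R$ and $\sfli R$ are finite, then $\spli R$ is
finite. Indeed, a module of finite projective dimension $d$ has a
non-zero $\Ext^d$ into some projective module, so $d \leq \silp R$.
When the finite projective dimensions are bounded, every flat module
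has finite projective dimension \cite[Proposition 6]{J1}. Thus every
injective module has projective dimension at most $\silp R$.
\item[(G2)] $\PGFgl R$ is finite if and only if $\spli R$ and
$\sfli R^{op}$ are finite. In that case, $\PGFgl R = \spli R = \silp R$
\cite[Theorem 5.1]{DE}.
\item[(G3)] If $\silp R$ and $\spli R$ are finite, then $\PGFgl R$ is
finite. Indeed, $\Ggl R$ is then finite (see \cite[\S 1.II]{DE}), and
$\PGFgl R = \Ggl R$ for every ring \cite[Theorem 4.16]{ElM}.
\end{itemize}

\medskip
\noindent
{\sc II.\ Derived inverse limits.}
Let $(A_i)$ be an inverse system of abelian groups over a directed set
$D$. The groups $\Lim^p A_i$ are the cohomology groups of the Roos
complex, whose term in degree $p$ is
$\prod_{i_0 \leq \cdots \leq i_p} A_{i_0}$; see \cite{J2}. They vanish
for $p>0$ if the system is constant. We use two further facts.

\begin{itemize}
\item[(L1)] If $|D| \leq \aleph_m$, then $\Lim^p A_i = 0$ for all
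$p > m+1$ \cite{G}; see also \cite{M}.
\item[(L2)] For a system over a product $D \times E$ of directed sets,
there is a natural Grothendieck spectral sequence
\[ \Lim^p_{i \in D} \, \Lim^q_{j \in E} \, A_{ij} \Longrightarrow
   \Lim^{p+q}_{D \times E} \, A_{ij} . \]
\end{itemize}

\medskip
\noindent
{\sc III.\ Finite matrix subgroups.}
Let $H$ be a finite matrix over $R$ with $s \geq r$ columns, and let $N$
be a module. The projection onto $N^r$ of the solution set
$\{ x \in N^s : Hx=0 \}$ is a \emph{finite matrix subgroup}
$H(N) \subseteq N^r$. A module is \emph{algebraically compact} if every
finitely solvable system of linear equations over it is solvable.

Let $\Phi$ be an exact additive functor on abelian groups. For a
subgroup $B \subseteq A$, we regard $\Phi(B)$ as a subgroup of
$\Phi(A)$; then $\Phi$ preserves finite intersections. If $N$ is a
module, so is $\Phi(N)$, by functoriality. Since $\Phi$ preserves finite
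direct sums, kernels and images, we have
\begin{equation}\label{eq:matrix}
 \Phi(H(N)) = H(\Phi(N)) \subseteq \Phi(N)^r .
\end{equation}

\section{A sequence of exact functors}

\noindent
In this section, we construct the functors $\Phi_m$ and establish their
saturation properties.

For $m \geq 0$, let
$J_m = \omega_0 \times \omega_1 \times \cdots \times \omega_m$ with the
product order, and let $J_{-1}$ be a one-point set. For $j \in J_m$, put
$X_j = \{ j' \in J_m : j' \geq j \}$. If $A$ is an abelian group, then
the groups $A^{(X_j)}$ and the inclusions between them form an inverse
system over $J_m$. We define an additive functor by
\[ \Phi_m(A) = \Lim^{m+1}_{j \in J_m} \, A^{(X_j)} . \]
In particular, $\Phi_{-1}$ is the identity functor.

\begin{Lemma}\label{lem:support}
Let $m \geq 0$. Every element of $\Phi_{m-1}(A^{(\omega_m)})$ lies in
the direct summand $\Phi_{m-1}(A^{(\beta)})$ for some $\beta<\omega_m$.
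\end{Lemma}

\begin{proof}
The element is represented by a cocycle of the Roos complex over
$J_{m-1}$. This cocycle has at most $\aleph_{m-1}$ components, and each
of them involves finitely many coordinates $\alpha < \omega_m$. Since
$\omega_m$ is regular, all these coordinates lie below some
$\beta<\omega_m$.
\end{proof}

\begin{Proposition}\label{prop:exact}
Let $A$ be an abelian group.

(i) For $m \geq -1$, we have $\Lim^p_{J_m} A^{(X_j)} = 0$ whenever
$p \neq m+1$. Hence the functor $\Phi_m$ is exact.

(ii) For $m \geq 0$, there is an exact sequence, natural in $A$,
\[ 0 \longrightarrow \Phi_{m-1}(A^{(\omega_m)}) \longrightarrow
   \Lim_{\gamma<\omega_m} \Phi_{m-1}(A^{(\gamma)}) \longrightarrow
   \Phi_m(A) \longrightarrow 0 , \]
where the limit is taken along the coordinate projections.
\end{Proposition}

\begin{proof}
We use induction on $m$, the case $m=-1$ being trivial. Let $m \geq 0$
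and put $\Psi = \Phi_{m-1}$. We have $J_m = J_{m-1} \times \omega_m$ and
$X_{(j,\gamma)} = X_j \times [\gamma,\omega_m)$. By the induction
hypothesis, the spectral sequence (L2) collapses and gives
\begin{equation}\label{eq:collapse}
 \Lim^p_{J_m} A^{(X_j)} \simeq
 \Lim^{p-m}_{\gamma<\omega_m} \Psi\big(A^{([\gamma,\omega_m))}\big) .
\end{equation}
This group is zero for $p<m$. For $p=m$, it is the intersection of the
subgroups $\Psi(A^{([\gamma,\omega_m))})$ of $\Psi(A^{(\omega_m)})$.
That intersection is zero by Lemma \ref{lem:support}, because
\[ \Psi(A^{(\omega_m)}) = \Psi(A^{(\beta)}) \oplus
   \Psi\big(A^{([\beta,\omega_m))}\big) \]
for all $\beta$. For $p>m+1$, the group is zero by (L1). The long exact
sequence of derived limits now shows that $\Phi_m$ is exact.

For (ii), consider the exact sequence of inverse systems over
$\omega_m$
\[ 0 \longrightarrow \Psi\big(A^{([\gamma,\omega_m))}\big)
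   \longrightarrow \Psi(A^{(\omega_m)}) \longrightarrow
   \Psi(A^{(\gamma)}) \longrightarrow 0 . \]
The middle system is constant. The left one has zero limit, and its
$\Lim^1$ is $\Phi_m(A)$ by \eqref{eq:collapse}. The associated long
exact sequence gives the result.
\end{proof}

\begin{Proposition}\label{prop:resolution}
For every $m \geq 0$ and every $R$-module $N$, there is an exact
sequence of $R$-modules
\[ 0 \longrightarrow T^0 \longrightarrow T^1 \longrightarrow \cdots
   \longrightarrow T^{m+1} \longrightarrow \Phi_m(N) \longrightarrow 0 , \]
in which each $T^p$ is a direct summand of a direct product of copies
of $N^{(\omega_m)}$.
\end{Proposition}

\begin{proof}
We work in the category of inverse systems of abelian groups over
$J_m$. Let $F_j$ be the system with value $\mathbb Z$ at the indices
$\leq j$ and $0$ elsewhere. Then $\Hom(F_j,\_\,)$ is evaluation at $j$,
so the $F_j$ are projective generators. If $\underline{\mathbb Z}$ is
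the constant system, then $\Lim^p = \Ext^p(\underline{\mathbb Z},\_\,)$.
By (L1), $\underline{\mathbb Z}$ therefore has a projective resolution
$Q_*$ of length at most $m+1$.

Let $T^p$ be the group of morphisms from $Q_p$ to the system
$(N^{(X_j)})_j$. By functoriality in $N$, the complex $T^*$ consists of
$R$-modules, and each $T^p$ is an $R$-linear direct summand of a product
of modules $N^{(X_j)} \simeq N^{(\omega_m)}$. By Proposition
\ref{prop:exact}(i), the only cohomology of $T^*$ is $\Phi_m(N)$, in
degree $m+1$.
\end{proof}

The next proof uses the fact that passing from $J_m$ to $D \times J_m$,
with $|D| \leq \aleph_m$, does not change the bound in (L1).

\begin{Proposition}\label{prop:compact}
Let $m \geq -1$, let $(A_s)_{s \in S}$ be a family of at most $\aleph_m$
subgroups of an abelian group $A$, and let $x_s \in \Phi_m(A)$. If
every finite subfamily of the cosets $x_s + \Phi_m(A_s)$ has a common
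element, then the whole family has one.
\end{Proposition}

\begin{proof}
We may assume that $m \geq 0$. Let $D$ be the directed set of finite
subsets of $S$. For $F \in D$, put $A_F = \bigcap_{s \in F} A_s$, with
$A_\emptyset = A$. The intersection of the cosets indexed by $F$ is a
coset of $\Phi_m(A_F)$, and these cosets define an element of
$\Lim_F \Phi_m(A)/\Phi_m(A_F)$. We have to lift this element to
$\Phi_m(A)$. The obstruction lies in $\Lim^1_F \Phi_m(A_F)$. By (L2)
and Proposition \ref{prop:exact}(i), we have
\[ \Lim^1_{F \in D} \Phi_m(A_F) \simeq
   \Lim^{m+2}_{(F,j) \in D \times J_m} A_F^{(X_j)} . \]
The latter group is zero by (L1), since $|D \times J_m| = \aleph_m$.
\end{proof}

\begin{Corollary}\label{cor:compact}
If $m \geq 0$ and $|R| \leq \aleph_m$, then $\Phi_m(N)$ is algebraically
compact for every module $N$.
\end{Corollary}

\begin{proof}
Put $L = \Phi_m(N)$. There are at most $\aleph_m$ finite matrices over
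$R$, and two distinct cosets of the same subgroup are disjoint. Hence
\eqref{eq:matrix} and Proposition \ref{prop:compact} show that any
family of cosets of finite matrix subgroups of $L$ with the finite
intersection property has a common element.

The rest is the standard argument; cf.\ \cite[Chapter 7]{JL}. Given a
finitely solvable linear system, we well-order its unknowns and assign
values to them one at a time, preserving finite solvability. At each
step, the values of the next unknown which are allowed by a finite
subsystem form a coset of a finite matrix subgroup. These cosets have
the finite intersection property, and we choose a common element.
Finite solvability persists at limit stages, since a finite subsystem
involves finitely many unknowns.
\end{proof}

We also need to realize an inequation together with $\aleph_m$ linear
conditions.

\begin{Proposition}\label{prop:saturation}
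Let $m \geq -1$, let $\zeta : A \longrightarrow C$ be a homomorphism of
abelian groups, and let $(A_s)_{s \in S}$ be a non-empty family of at
most $\aleph_m$ subgroups of $A$. Assume that $\zeta$ does not vanish on
any finite intersection of the $A_s$. Then there exists
$\xi \in \bigcap_s \Phi_m(A_s)$ with $\Phi_m(\zeta)(\xi) \neq 0$.
\end{Proposition}

\begin{proof}
For $m=-1$, this is the hypothesis. Let $m \geq 0$, put
$\Psi = \Phi_{m-1}$, and assume the result for $\Psi$. Repeating
subgroups if necessary, we may take $S = \omega_m$. For each
$\gamma<\omega_m$, the induction hypothesis provides an element
\[ d_\gamma \in \bigcap_{\beta \leq \gamma} \Psi(A_\beta)
   \quad \mbox{with} \quad \Psi(\zeta)(d_\gamma) \neq 0 . \]
For $\beta \leq \gamma < \omega_m$, consider the subgroup
$B_{\beta,\gamma} = A^{(\beta)} \oplus A_\beta^{([\beta,\gamma))}$ of
$A^{(\gamma)}$. We construct recursively elements
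$x_\gamma \in \Psi(A^{(\gamma)})$, such that:

(a) $x_\gamma$ projects to $x_\beta$ for all $\beta<\gamma$,

(b) $x_\gamma \in \Psi(B_{\beta,\gamma})$ for all $\beta \leq \gamma$,

(c) $x_{\gamma+1} = (x_\gamma,d_\gamma) \in
\Psi(A^{(\gamma)}) \oplus \Psi(A)$.

\noindent
Put $x_0=0$. At a successor stage, (c) defines $x_{\gamma+1}$. Condition
(a) is then clear, and (b) holds because
$B_{\beta,\gamma+1} = B_{\beta,\gamma} \oplus A_\beta$ for
$\beta \leq \gamma$.

Let $\delta<\omega_m$ be a limit ordinal. For each $\beta<\delta$,
condition (a) requires $x_\delta$ to lie in a certain coset of
$\Psi(A^{([\beta,\delta))})$, and (b) requires it to lie in
$\Psi(B_{\beta,\delta})$. These are at most $\aleph_{m-1}$ conditions.
Any finitely many of them are satisfied by
\[ (x_\gamma,0) \in \Psi(A^{(\gamma)}) \oplus
   \Psi\big(A^{([\gamma,\delta))}\big) , \]
where $\gamma<\delta$ exceeds the indices involved. Hence Proposition
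\ref{prop:compact}, applied to $\Psi$, provides $x_\delta$.

Now $x = (x_\gamma)_\gamma$ belongs to $\Lim_\gamma \Psi(A^{(\gamma)})$.
Let $\xi \in \Phi_m(A)$ be its image under the epimorphism of
Proposition \ref{prop:exact}(ii). Fix $\beta<\omega_m$ and regard
$x_\beta$ as an element of $\Psi(A^{(\omega_m)})$. Then $x - x_\beta$
also represents $\xi$. Its component at $\gamma$ is zero for
$\gamma \leq \beta$ and, by (a) and (b), lies in
$\Psi(A_\beta^{([\beta,\gamma))})$ for $\gamma>\beta$. Thus
$x - x_\beta \in \Lim_\gamma \Psi(A_\beta^{(\gamma)})$, and naturality
gives $\xi \in \Phi_m(A_\beta)$.

Finally, $\Phi_m(\zeta)(\xi)$ is represented by the image $x'$ of $x$ in
$\Lim_\gamma \Psi(C^{(\gamma)})$. By (c), the last coordinate of
$x'_{\gamma+1}$ is $\Psi(\zeta)(d_\gamma)$, which is non-zero for every
$\gamma$. For an element coming from $\Psi(C^{(\omega_m)})$, these
coordinates are eventually zero, by Lemma \ref{lem:support}. Therefore
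$\Phi_m(\zeta)(\xi) \neq 0$.
\end{proof}

\section{Exactness of complexes of projective modules}

\noindent
We now prove the result from which Theorems A and B both follow. If
$(P_*,d)$ is a complex of projective modules and $L$ is a module, we
write $H^i(P_*,L)$ for the cohomology of $\Hom_R(P_*,L)$ at
$\Hom_R(P_i,L)$. We put $B_j = d(P_{j+1}) \subseteq P_j$.

\begin{Theorem}\label{thm:key}
Let $P_*$ be a complex of projective modules, $N$ a module, and $j,m$
integers with $m \geq 0$. Assume that
\[ H^i\big(P_*,N^{(\omega_m)}\big) = 0 \quad \mbox{for} \quad
   j \leq i \leq j+m+1 , \]
and that one of the following conditions holds:

(a) the module $B_j$ is $\aleph_m$-generated,

(b) $|R| \leq \aleph_m$.

\noindent
Then $H_j(N^+ \otimes_R P_*) = 0$.
\end{Theorem}

\begin{proof}
Put $\Phi = \Phi_m$ and $L = \Phi(N)$. Adding a contractible complex of
projective modules concentrated in degrees $j$ and $j-1$, we may assume
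that $P_j$ is free. This does not change $B_j$.

\smallskip
\noindent
\emph{Step 1: $H^j(P_*,L)=0$.}
Consider the resolution $T^*$ of Proposition \ref{prop:resolution}. By
hypothesis, $H^i(P_*,T^p)=0$ for all $p$ and all $j \leq i \leq j+m+1$.
Put $K^0 = T^0$, and let $K^p$ be the cokernel of
$T^{p-1} \longrightarrow T^p$ for $1 \leq p \leq m+1$. The exact
sequences
\[ 0 \longrightarrow K^{p-1} \longrightarrow T^p \longrightarrow K^p
   \longrightarrow 0 \]
show, by induction on $p$, that $H^i(P_*,K^p)=0$ for
$j \leq i \leq j+m+1-p$. Since $K^{m+1}=L$, the claim follows.

\smallskip
Assume now that $z \in N^+ \otimes_R P_j$ is a cycle which is not a
boundary. Write $z = \sum_{a=1}^r \chi_a \otimes e_a$, where
$e_1,\ldots,e_r$ are distinct elements of a basis of $P_j$, and define
\[ \widehat{z} : \Hom_R(P_j,N) \longrightarrow \QZ , \qquad
   \widehat{z}(f) = \sum_{a=1}^r \chi_a(f(e_a)) . \]

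\smallskip
\noindent
\emph{Step 2: for every finite subset $F \subseteq B_j$, there is
$f \in \Hom_R(P_j,N)$ with $f(F)=0$ and $\widehat{z}(f) \neq 0$.}
Suppose that this fails for $F = \{ b_1,\ldots,b_t \}$. Then
$\widehat{z}$ vanishes on the kernel of the evaluation map
$\Hom_R(P_j,N) \longrightarrow N^t$. Since $\QZ$ is injective, there are
$\psi_1,\ldots,\psi_t \in N^+$ with
$\widehat{z}(f) = \sum_l \psi_l(f(b_l))$ for all $f$. As $P_j$ is free,
the natural map
\[ N^+ \otimes_R P_j \longrightarrow \Hom_R(P_j,N)^+ \]
is injective. Hence $z = \sum_l \psi_l \otimes b_l$ is a boundary, a
contradiction.

\smallskip
\noindent
\emph{Step 3: there is $u \in \Hom_R(P_j,L)$ with $u(B_j)=0$ and}
\begin{equation}\label{eq:nonzero}
 \sum_{a=1}^r \Phi(\chi_a)(u(e_a)) \neq 0 \quad \mbox{in } \Phi(\QZ) .
\end{equation}

In case (a), let $S$ be a non-empty set of at most $\aleph_m$ generators
of $B_j$. Put $A = \Hom_R(P_j,N)$, let
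$\operatorname{ev}_x : A \longrightarrow N$ be evaluation at
$x \in P_j$, and put $A_b = \ker \operatorname{ev}_b$ for $b \in S$. By
Step 2 and Proposition \ref{prop:saturation}, there is
$\xi \in \bigcap_{b \in S} \Phi(A_b)$ with
$\Phi(\widehat{z})(\xi) \neq 0$. Define
$u(x) = \Phi(\operatorname{ev}_x)(\xi)$. Since $\Phi$ is an additive
functor, $u$ is $R$-linear. It vanishes on $S$, and the sum in
\eqref{eq:nonzero} equals $\Phi(\widehat{z})(\xi)$.

In case (b), define $\zeta : N^r \longrightarrow \QZ$ by
$\zeta(n_1,\ldots,n_r) = \sum_a \chi_a(n_a)$. For a finite subset
$F \subseteq B_j$, put
\[ A_F = \{ (f(e_1),\ldots,f(e_r)) : f \in \Hom_R(P_j,N), \ f(F)=0 \}
   \subseteq N^r . \]
The set $F$ involves finitely many basis elements, so $A_F$ is a finite
matrix subgroup. Hence there are at most $\aleph_m$ distinct subgroups
$A_F$. Since $A_{F \cup F'} \subseteq A_F \cap A_{F'}$, Step 2 shows
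that $\zeta$ vanishes on no finite intersection of them. Proposition
\ref{prop:saturation} provides an element
$\xi = (\xi_1,\ldots,\xi_r) \in L^r$, which lies in every $\Phi(A_F)$
and satisfies $\Phi(\zeta)(\xi) \neq 0$. Consider the linear system
\[ u(e_a) = \xi_a \quad (1 \leq a \leq r), \qquad
   u(b) = 0 \quad (b \in B_j) , \]
whose unknowns are the values of $u$ on the basis of $P_j$. It is
finitely solvable in $L$ by \eqref{eq:matrix}, and hence solvable by
Corollary \ref{cor:compact}. For a solution $u$, the sum in
\eqref{eq:nonzero} equals $\Phi(\zeta)(\xi)$.

\smallskip
\noindent
\emph{Step 4: conclusion.}
The map $u$ is a cocycle, so Step 1 gives $u = v \circ d$ for some
$v \in \Hom_R(P_{j-1},L)$. The rule
$\chi \otimes y \mapsto \Phi(\chi)(v(y))$ is additive in each variable
and $R$-balanced, by functoriality of $\Phi$. It therefore defines a
homomorphism $N^+ \otimes_R P_{j-1} \longrightarrow \Phi(\QZ)$. This
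homomorphism maps $(1 \otimes d)(z)$ to the sum in \eqref{eq:nonzero}.
But $(1 \otimes d)(z)=0$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:key}
Let $P_*$ be a complex of projective modules, such that $H^i(P_*,Q)=0$
for all $i \geq j$ and all free modules $Q$. If $|R|<\aleph_\omega$, or
if $B_j$ has fewer than $\aleph_\omega$ generators, then
$H_j(I \otimes_R P_*)=0$ for every injective right module $I$.
\end{Corollary}

\begin{proof}
The module $I$ is a direct summand of $N^+$ for some free module $N$.
Since $N^{(\omega_m)}$ is free for every $m$, Theorem \ref{thm:key}
applies with $m$ large enough.
\end{proof}

\section{Gorenstein projective modules and PGF-modules}

\noindent
In this section, we apply Corollary \ref{cor:key} to totally acyclic
complexes and show that the resulting bounds are optimal.

\begin{Theorem}\label{thm:GP}
Let $P_*$ be a totally acyclic complex of projective modules. Assume
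that $|R|<\aleph_\omega$, or that each $P_j$ has fewer than
$\aleph_\omega$ generators. Then $I \otimes_R P_*$ is acyclic for every
injective right module $I$. In particular,
${\tt GProj}(R) = {\tt PGF}(R)$ whenever $|R|<\aleph_\omega$.
\end{Theorem}

\begin{proof}
Apply Corollary \ref{cor:key} in each degree $j$, noting that $B_j$ is a
quotient of $P_{j+1}$. The inclusion
${\tt PGF}(R) \subseteq {\tt GProj}(R)$ was recalled in \S 1.I.
\end{proof}

\begin{Corollary}
Let $R$ be a ring with $|R|<\aleph_\omega$.

(i) For every module $M$, we have
$\operatorname{Gfd}_R M \leq \operatorname{Gpd}_R M =
\operatorname{PGF-dim}_R M$.

(ii) The class ${\tt GProj}(R)$ is the left-hand class of a complete
hereditary cotorsion pair. In particular, every module has a Gorenstein
projective precover.
\end{Corollary}

\begin{proof}
Assertion (i) follows since
${\tt GProj}(R) = {\tt PGF}(R) \subseteq {\tt GFlat}(R)$. Assertion (ii)
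holds for the class ${\tt PGF}(R)$ over any ring, by
\cite[Theorem 4.9]{SS}.
\end{proof}

\begin{Remarks}\label{rem:sharp}
(i) Let $k$ be a field, $p$ a prime different from its characteristic,
and $G = \mathbb{F}_p^{(\aleph_\omega)}$. C.~Zhang \cite{Z} proves that
the commutative coherent ring $kG[x,y]/(x,y)^2$ has a Gorenstein
projective module which is not Gorenstein flat. For finite $k$, this
ring has cardinality $\aleph_\omega$. Together with Theorem
\ref{thm:GP}, this proves Theorem B. It also shows that
$|R|<\aleph_\omega$ cannot be weakened to $|R| \leq \aleph_\omega$ in
Corollary \ref{cor:key}.

(ii) The degree $j+m+1$ cannot be omitted from the hypothesis of Theorem
\ref{thm:key}. Let $k$ be a finite field, and let $R$ be the $k$-algebra
with basis $(e_\nu)_{\nu \in J_m}$ and multiplication
$e_\nu e_\mu = e_{\sup(\nu,\mu)}$. Then $|R|=\aleph_m$ and
$Re_\nu = k^{(X_\nu)}$. The module $k$, on which each $e_\nu$ acts as
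$1$, is the direct limit of the projective modules $Re_\nu$. Hence
\[ \Ext^i_R(k,R^{(Y)}) = \Lim^i_\nu \, (k^{(Y)})^{(X_\nu)} = 0 \]
for all $i \leq m$ and all sets $Y$, by Proposition \ref{prop:exact}(i).
On the other hand, $k$ is flat, so $R^+ \otimes_R k$ contains
$k^+ \otimes_R k \neq 0$. Thus the conclusion fails for $j=0$, $N=R$ and
a projective resolution $P_*$ of $k$.
\end{Remarks}

\section{The invariant silp and the PGF global dimension}

\noindent
We now turn to Theorem A. The first result needs no hypothesis on the
size or the coherence of the ring.

\begin{Proposition}\label{prop:tor}
Let $R$ be any ring with $\silp R = n < \infty$, and let $j>n$. If a
module $M$ has a projective resolution $P_*$ in which $P_{j+1}$ has
fewer than $\aleph_\omega$ generators, then $\Tor_j^R(I,M)=0$ for every
injective right module $I$.
\end{Proposition}

\begin{proof}
For every free module $Q$ and all $i \geq j$, we have
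$H^i(P_*,Q) = \Ext^i_R(M,Q) = 0$. Hence Corollary \ref{cor:key} applies.
\end{proof}

The following lemma is standard; we include a proof for completeness.

\begin{Lemma}\label{lem:coherent}
If $R$ is left $\aleph_m$-coherent, then every finitely presented module
has a resolution by $\aleph_m$-generated free modules.
\end{Lemma}

\begin{proof}
Call a module \emph{good} if all its finitely generated submodules are
$\aleph_m$-presented. Then every $\aleph_m$-generated submodule $U$ of a
good module is $\aleph_m$-presented. Indeed, choose an epimorphism
$R^{(X)} \longrightarrow U$ with $|X| \leq \aleph_m$. Its kernel is the
union of the kernels of its restrictions to the summands $R^{(F)}$,
where $F \subseteq X$ is finite. Each of these kernels is
$\aleph_m$-generated, by Schanuel's lemma.

By hypothesis, $R$ is good. Assume that $R^{r-1}$ is good, and let
$U \subseteq R^r$ be finitely generated. The image of $U$ under the last
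projection is $\aleph_m$-presented. Hence the kernel $U \cap R^{r-1}$ is
$\aleph_m$-generated, and therefore $\aleph_m$-presented. Being an
extension of two $\aleph_m$-presented modules, $U$ is
$\aleph_m$-presented. It follows that all free modules are good, and the
resolution can be constructed step by step.
\end{proof}

\begin{Theorem}\label{thm:sfli}
If $R$ is left $\aleph_m$-coherent for some integer $m \geq 0$, then
\[ \sfli R^{op} \leq \silp R . \]
\end{Theorem}

\begin{proof}
Assume that $\silp R = n < \infty$, and let $I$ be an injective right
module. By Lemma \ref{lem:coherent} and Proposition \ref{prop:tor}, the
functor $\Tor^R_{n+1}(I,\_\,)$ vanishes on finitely presented modules.
Since it commutes with direct limits, it vanishes on all modules. Hence
$I$ has flat dimension at most $n$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $R$ be left or right $\aleph_m$-coherent for some integer
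$m \geq 0$. Then the following conditions are equivalent:

(i) $\PGFgl R$ and $\PGFgl R^{op}$ are finite,

(ii) $\spli R$ and $\spli R^{op}$ are finite,

(iii) $\silp R$ and $\silp R^{op}$ are finite.

\noindent
When they hold, we have $\PGFgl R = \spli R = \silp R$, and likewise
for $R^{op}$.
\end{Theorem}

\begin{proof}
Since $\sfli \leq \spli$ on either side, the implications
(ii)$\rightarrow$(i)$\rightarrow$(iii) and the final equalities follow
from (G2).

(iii)$\rightarrow$(ii): The statement is left-right symmetric, so we may
assume that $R$ is left $\aleph_m$-coherent. By Theorem \ref{thm:sfli},
$\sfli R^{op}$ is finite. Then (G1), applied to $R^{op}$, shows that
$\spli R^{op}$ is finite. By (G3), $\PGFgl R^{op}$ is finite, and hence
(G2), applied to $R^{op}$, shows that $\sfli R$ is finite. Finally,
(G1), applied to $R$, shows that $\spli R$ is finite.
\end{proof}

\begin{Corollary}\label{cor:op}
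If $R \simeq R^{op}$ and $R$ is left $\aleph_m$-coherent for some
integer $m \geq 0$, then $\silp R = \spli R = \PGFgl R$.
\end{Corollary}

\begin{proof}
If one of the three invariants is finite, then the corresponding
condition of Theorem \ref{thm:main} holds, and all three are equal.
Otherwise, all three are infinite.
\end{proof}

This completes the proof of Theorem A.

\begin{Corollary}
Let $k$ be a commutative ring. Assume that, for some integer
$m \geq 0$, one of the following conditions holds:

(i) $|k| \leq \aleph_m$,

(ii) every ideal of $k$ is $\aleph_m$-generated,

(iii) $k$ is $\aleph_m$-coherent.

\noindent
Then $\silp k = \spli k$, and $\silp kG = \spli kG$ for every group $G$.
\end{Corollary}

\begin{proof}
Clearly (i) implies (ii). Under (ii), all submodules of finitely
generated free modules are $\aleph_m$-generated, so (iii) holds. Thus
the first equality follows from Corollary \ref{cor:op}. By
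\cite[Theorem 1.1]{ZD}, the equality $\silp = \spli$ passes from any
ring to its group rings.
\end{proof}

\begin{Remarks}\label{rem:final}
(i) The hypothesis of Theorem \ref{thm:main} becomes strictly weaker as
$m$ increases, and it does not imply weak coherence (the condition that
products of flat modules have finite flat dimension). For $m \geq 1$,
let $R = k \oplus V$, where $k$ is a field, $\dim_k V = \aleph_m$ and
$V^2=0$. Every non-zero element of $V$ has annihilator $V$, so $R$ is
$\aleph_m$-coherent but not $\aleph_{m-1}$-coherent. Over this ring,
modules of finite flat dimension are free. Weak coherence would
therefore imply coherence, by Chase's theorem.

(ii) The proof of Theorem \ref{thm:main} uses coherence only to obtain
the finiteness of $\sfli R^{op}$. Let $\mathcal S$ be the class of
modules which have a projective resolution whose terms each have fewer
than $\aleph_\omega$ generators. If $\silp R = n$, then Proposition
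\ref{prop:tor} shows that the $n$-th syzygy $L$ of any injective right
module satisfies $\Tor_1^R(L,M)=0$ for all $M \in \mathcal S$. Hence the
theorem holds whenever the flat dimensions of the right modules with
this vanishing property are bounded. Since $\mathcal S$ contains the
modules of type $FP_\infty$, this includes the left generalized coherent
rings.

(iii) We have not proved the inequality $\sfli R^{op} \leq \silp R$ for
arbitrary rings, nor the equality $\silp R = \spli R$ for arbitrary
commutative rings. A counterexample to either statement would contain,
for every $m$, a finitely generated left ideal which is not
$\aleph_m$-presented. In particular, it would have cardinality at least
$\aleph_\omega$. By Remarks \ref{rem:sharp}(i), Corollary \ref{cor:key}
fails at that cardinality. Zhang's example concerns a single complex,
whereas the finiteness of $\silp R$ constrains the resolutions of all
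modules, so the example does not settle these two questions.
\end{Remarks}

\end{document}
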